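\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }%
  {\hfill$\underline{Q.E.D.}$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ov}{\overline}

\begin{document}
\title{Canonical rings of surfaces with $K^2=7$, $p_g=4$\\
and one base point: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{section}{-1}

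\section{Introduction}

The problem of writing down the surfaces with $p_g=4$ and birational canonical
map goes back to Enriques \cite{En}. For $K^2=7$ there are two kinds. Either
$|K|$ is free and the canonical image is a septic (Ciliberto \cite{Ci}, Catanese
\cite{Ca}), or $|K|$ has one simple base point and the image is a sextic (Bauer
\cite{Ba}). Bauer, Catanese and Pignatelli \cite{BCP} determined the canonical
rings of the second kind, put them in the formats of Dicks and Reid \cite{Re},
and deformed them explicitly to rings of the first kind.

Their proof starts from two assumptions on the sextic, taken from the
classification in \cite{Ba}. It resolves the normalization and its dual as
modules, applies the rank condition and analyses a tacnode. It then uses Reid's
bounds on the degrees of generators and relations, and two Macaulay~2 scripts.
Garza Ledesma \cite{Ga} later recovered the deformation by starting from
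half-canonical rings of curves and extending them to the surface.

The purpose of this paper is to give a direct proof, which uses none of these
tools and is carried out entirely by hand. We find a rational $2$-form $z$ with a
pole along a single curve $Z$. Together with the four regular forms, it maps the
surface to the intersection of a quadric and a quartic $F=0$ in $\PP^4$. Of the
nine relations of the canonical ring, six say that four ratios are all equal to
$z$, and the other three are $F$, $zF$, $z^2F$. One Hilbert series computation
shows that no generator is missing.

\medskip
Throughout, $S$ is a minimal complex surface of general type with $K^2=7$ and
$p_g=4$, such that the base locus of $|K_S|$ is one simple point $x$ and the
canonical map is birational onto its image $\Sigma$. The sextic $\Sigma$ is
singular along a conic $\Gamma$, and $Z$ is contracted to a point $o$ in the plane
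of $\Gamma$, the tacnode of \cite{BCP}. We construct $Z$, $\Gamma$ and $o$ in
Section~1. Set
$$\cP=\C[y_0,y_1,y_2,y_3,w_0,w_1,u],\qquad \deg(y_i,w_j,u)=(1,2,3).$$
Given a matrix with rows $(a_i)$ and $(b_i)$, to \emph{roll} a polynomial
$\sum f_ia_i$ is to replace it by $\sum f_ib_i$. In Section~2 we prove

\begin{theo}\label{A}
The canonical ring of $S$ is $\cP/I$, where $I$ is generated by the $2\times2$
minors of a matrix
$$A=\begin{pmatrix} y_1&y_2&y_3&w_1-\lambda y_0^2\\
w_0&w_1&Q(y_0,y_1,y_2)&u\end{pmatrix},\qquad \lambda\in\C,\quad \deg Q=2,$$
and by three polynomials of degrees $4,5,6$,
$$F_0=-w_1^2+B(y)+\sum c_{ijk}y_iy_jw_k,\quad F_1=-w_1u+\dots,\quad
F_2=-u^2+\dots,$$
the last two obtained from the first by rolling. If $o\notin\Gamma$, one can take
$\lambda=0$.
\end{theo}

In Section~3 we rearrange these equations by means of the skew matrix
$$P_t=\begin{pmatrix}
0&t&w_0&Q&w_1&u\\
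 &0&y_1&y_3&y_2&w_1\\
 & &0&\ov C-u&y_3\ov Q_3&Q\ov Q_3\\
 & & &0&y_1\ov Q_1&w_0\ov Q_1\\
 & & & &0&t\ov Q_1\ov Q_3\\
-sym& & & & &0\end{pmatrix}.$$

\begin{theo}\label{B}
If $o\notin\Gamma$, then in suitable coordinates $I$ is generated by the
$4\times4$ Pfaffians of $P_0$. Here $\ov Q_1(w_0,w_1,y_0,y_1,y_3)$ and
$\ov Q_3(w_0,y_0,y_1,y_3)$ have degree $2$, the monomial $y_3^2$ does not occur in
$\ov Q_1$, and $\ov C$ is a cubic in the $y_i$ plus a linear combination of
$y_0w_0$, $y_2w_0$, $y_2w_1$.
\end{theo}

Section~4 treats the deformation.

\begin{theo}\label{C}
For $P_0$ as in Theorem \ref{B}, let $\cS_t$ be the quotient of $\cP$ by the
$4\times4$ Pfaffians of $P_t$. These rings form a flat family over $\C$. For
$t\ne0$, $\cS_t$ is the quotient of $\C[y_0,\dots,y_3,w_0,w_1]$ by the $4\times4$
Pfaffians of
$$\begin{pmatrix}
0&y_1&-y_3&-t^2w_0&-tQ\\
 &0&y_2&t^3\ov Q_3&tw_1\\
 & &0&t^2w_1&t^2\ov Q_1\\
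 & & &0&-t^3\ov C-t^2y_1Q+t^2y_3w_0\\
-sym& & & &0\end{pmatrix}.$$
For small $t\neq0$ it is the canonical ring of a surface with $K^2=7$, $p_g=4$ and
$|K|$ base point free.
\end{theo}

These are Theorems 0.1--0.3 of \cite{BCP} with two corrections. Section~5, on
which the proofs do not depend, shows that both are necessary.

The first concerns the condition $o\notin\Gamma$. It follows from assumption 2) of
\cite[\S2]{BCP}, so we cover every surface treated there. That assumption is said
in \cite{BCP} to hold automatically and is left out of the statements. There are,
however, surfaces with $o\in\Gamma$ for which $\lambda$ cannot be made zero, and
for them Theorems 0.1 and 0.2 of \cite{BCP} fail as printed. Our Theorem \ref{A}
includes these surfaces, and we show that they too are limits of surfaces with
free canonical system.

The second is minor. The printed statement excludes from $\ov C$ all the $y_jw_i$
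with $j\le1$. One of them, $y_0w_0$, has to be allowed, and it does appear in the
formula for $\ov C$ in the proof of \cite[Theorem 3.7]{BCP}.

\medskip
Several ingredients are due to others. The matrices above (for $\lambda=0$), the
regrouping of the quartic in Section~3 and the use of \cite{BE} to prove flatness
come from \cite{BCP}. Our $z$ is in essence the ratio of the two generators of
their dual module, the formula $u=w_1z$ corresponds to their Lemma 2.10, and they
remark that the three rolled relations should come from one relation in a larger
ring. Adjoining a form with a pole along a divisor is the idea of unprojection
\cite{KM,PR}, although we use no theorem about it. What we add is the direct
construction of $z$ and $u$, and the use of the larger ring to carry the whole
proof.

\section{Canonical systems with one base point: a form with a pole}

Let $\cR=\bigoplus H^0(S,nK_S)$, and write $h(\,\cdot\,)$ for the Hilbert series
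in the variable $s$. We use two general facts on minimal surfaces of general type.
An irregular one has $K^2\ge2p_g$ \cite{De}, and if $K^2\ge5$ then $|2K|$ and
$|3K|$ are base point free \cite{Rr}. By the first, $S$ is regular. So
$\dim\cR_n=5+7\binom n2$ for $n\ge2$, that is,
\begin{equation}\label{hR}
h(\cR)=1+4s+12s^2+26s^3+47s^4+\dots=\frac{1+s+3s^2+s^3+s^4}{(1-s)^3}.
\end{equation}
Let $\cA$ be the polynomial ring on $\cR_1$. Since $\deg\Sigma=K^2-1=6$, the map
$\cA\to\cR$ is \emph{injective in degrees $\le5$}.

\begin{lemma}\label{z}
There are a basis $y_0,\dots,y_3$ of $\cR_1$ and a quadric $Q\in\cA_2$, not
divisible by $y_3$, such that
\begin{equation}\label{R2}
\cR_2=\cA_2\oplus\C\,y_1z\oplus\C\,y_2z,\qquad\text{where } z=Q/y_3 .
\end{equation}
Moreover $\cR_1\cR_2$ consists of all the sections of $3K_S$ vanishing at $x$.
\end{lemma}

\begin{proof}
Let $\pi:\tilde S\to S$ be the blow-up of $x$, with exceptional curve
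$E=\{e=0\}$, and let $\varphi:\tilde S\to\Sigma$ be the morphism given by
$H=\pi^*K_S-E$. The trace map
$\varphi_*\omega_{\tilde S}\hookrightarrow\omega_\Sigma=\cO_\Sigma(2)$ is the
classical adjunction: it assigns to a section of $K_{\tilde S}+nH$ a form of
degree $n+2$, and it preserves ratios. Now $K_{\tilde S}-H=2E$ and
$K_{\tilde S}+H=2\pi^*K_S$. So $e^2$ gives a linear form $y_3\neq0$, each
$w\in\cR_2$ gives a cubic $c$, and the equality of ratios reads $y_3w=c$ in
$\cR_3$.

Let $c_0,c_1$ be the cubics given by a basis of $\cR_2$ modulo $\cA_2$. They are
linearly independent modulo $y_3$. The space
$$y_3\cR_1\cR_2=y_3\cA_3+\cA_1c_0+\cA_1c_1\subset\cA_4$$
has dimension at most $25$, because $\cR_1\cR_2$ vanishes at $x$ and $\cR_3$ does
not. As $\dim\cA_3=20$, the plane cubics $c_0,c_1\bmod y_3$ have a linear syzygy.
Hence $c_0\equiv y_1Q$ and $c_1\equiv y_2Q \pmod{y_3}$, for a quadric $Q$ and
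linear forms such that $y_1,y_2,y_3$ are independent. This gives (\ref{R2}), and
shows that the dimension is exactly $25$.
\end{proof}

\begin{rem}\label{unique}
Property (\ref{R2}) determines $y_3$ up to a scalar: if $l$ is linear and
$l\,y_1z\in\cA_3$, then $y_3$ divides $l\,y_1Q$, hence $l$. It therefore
determines the pencil $y_3\cR_2\bmod y_3=\langle y_1Q,y_2Q\rangle$. So the space
$\langle y_1,y_2,y_3\rangle$ is unique, and $z$ is unique up to a scalar and the
addition of a linear form. We define
$$\Gamma=\{y_3=Q=0\},\qquad o=(1:0:0:0),\qquad \mu=Q(1,0,0,0).$$
Thus $o\notin\Gamma$ means $\mu\ne0$.
\end{rem}

We now work on the canonical model $X=\operatorname{Proj}\cR$. No $(-2)$-curve
passes through $x$, since it would be a fixed curve of $|K_S|$. So $x$ is a smooth
point of $X$, and it is the only common zero of the $y_i$. Put
$$w_0=y_1z,\qquad w_1=y_2z .$$
Since $|2K|$ is free, after a linear change of $y_1,y_2$ we have $w_0(x)\ne0$ and
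$w_1(x)=0$.

\begin{lemma}\label{Z}
1) The polar divisor of $z$ on $X$ is an integral curve $Z$, smooth at $x$. On $Z$
the sections $y_1,y_2,y_3$ vanish, and $y_0$ has divisor $x$.

2) There is $\lambda\in\C$ such that $w_1-\lambda y_0^2$ vanishes on $Z$.

3) $u:=(w_1-\lambda y_0^2)z$ lies in $\cR_3$, and $u(x)\ne0$.

4) The monomials $y_0^aw_0^bu^c$ of a given degree with $c\le1$ are linearly
independent on $Z$.
\end{lemma}

\begin{proof}
1) Both $y_2=y_1w_1/w_0$ and $y_3=y_1Q/w_0$ vanish at least doubly at $x$. The
base point is simple, so $y_0,y_1$ are local coordinates at $x$. Near $x$ the
polar divisor of $z=w_0/y_1$ is thus the smooth curve $y_1=0$. Every polar curve
lies in $\{y_1=y_2=y_3=0\}$, because $y_1z,y_2z,y_3z$ are regular. It meets the
ample divisor $y_0=0$, and can do so only at $x$. This proves 1).

2) By the residue sequence $0\to\omega_X\to\omega_X(Z)\to\omega_Z\to0$, the form
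$z$ gives a nonzero section of $\omega_Z$. Hence $Z\not\cong\PP^1$. The function
$w_1/y_0^2$ on $Z$ is regular outside $x$ and has at most a simple pole at $x$, so
it is constant.

3) By 1) and 2), $u$ has no poles on the normal surface $X$. If $u(x)=0$, then
$u\in\cR_1\cR_2$, so $y_3u\in\cA_4$. Then $y_3$ divides the quintic
$y_3^2u=Q(y_2Q-\lambda y_0^2y_3)$ in $\cA$, which is false.

4) Such a monomial vanishes at $x$ to order $a$, and $a$ determines $b$ and $c$.
\end{proof}

If $\mu\ne0$, we replace $y_2$ by $y_2-(\lambda/\mu)y_3$, which makes $\lambda=0$.
In all cases we then subtract a linear form from $z$ so that $Q$ does not involve
$y_3$. This last change does not affect $w_0|_Z$ and $w_1|_Z$.

\section{The canonical ring: from one quartic to nine relations}

We first describe rolling in algebraic terms, for any $\lambda$ and any $Q\neq0$.

\medskip\noindent{\bf Notation.}
\begin{itemize}
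\item $(a_i)$ and $(b_i)$ are the rows of $A$, $J\subset\cP$ is the ideal of its
$2\times2$ minors, and $\cB=\cP/J$.
\item $\fa=(a_1,\dots,a_4)\supset J$ and $\cW=\C[y_0,w_0,u]$, so that
$\cP=\cW\oplus\fa$. For $f$ in $\cP$ or $\cB$, we write $[f]\in\cW$ for its class
modulo $\fa$.
\item $\cT=\cP[z]/(za_i-b_i)$, where $z$ is a new variable of degree $1$.
Eliminating $w_0,w_1,u$ gives
$$\cT=\cA[z]/(y_3z-Q)\subset\cA[y_3^{-1}].$$
\end{itemize}
In the domain $\cT$, \emph{rolling is multiplication by $z$}.

\begin{lemma}\label{roll}
The map $\cB\to\cT$ is injective, and for every $j\ge0$
$$\cB^{(j)}:=\cB+z\cB+\dots+z^j\cB=\cB\oplus z\cW\oplus\dots\oplus z^j\cW .$$
\end{lemma}

\begin{proof}
The two sums agree because $z\fa\subset\cB$. For injectivity and directness it is
enough to prove this: an element $f=\sum g_i(za_i-b_i)$ of $\cP[z]$ either lies in
$J$, or has positive degree in $z$ and leading coefficient in $\fa$.

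Choose the $g_i$ with $d=\max\deg_zg_i$ minimal. The coefficient of $z^{d+1}$ in
$f$ lies in $\fa$, so we may assume it is zero. As the $a_i$ form a regular
sequence, the coefficient of $z^d$ in $g_i$ is then $\sum_jc_{ij}a_j$ for a skew
matrix $(c_{ij})$. If $d>0$, subtracting $z^{d-1}\sum_jc_{ij}(za_j-b_j)$ from
$g_i$ lowers $d$ without changing $f$. So $d=0$, and $f=-\sum c_{ij}a_jb_i\in J$.
\end{proof}

Since $\cT$ is the union of the $\cB^{(j)}$, we get
\begin{equation}\label{hB}
h(\cB^{(j)})=h(\cT)-\frac{s^{j+1}}{1-s}\,h(\cW),
\end{equation}
where $h(\cT)=(1+s)/(1-s)^4$ and $h(\cW)=1/\big((1-s)(1-s^2)(1-s^3)\big)$. In
particular
$$\dim\cB_4=55-(3+2+1+1)=48 .$$

\begin{proof}[Proof of Theorem \ref{A}]
The natural map $\psi:\cT\to\cR[y_3^{-1}]$ sends $\cB$ into $\cR$, by Section~1.

\smallskip
{\it Step 1: there is a quartic relation, and it rolls twice.}
Suppose that $f\in\cB$ has degree $\le5$ and $\psi(f)=0$. The $a_i$ vanish on $Z$,
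so $[f]$ does too, and $[f]=0$ by Lemma \ref{Z}, 4). Hence $f$ can be rolled, and
$zf\in\cB$.

As $\dim\cB_4=48>47=\dim\cR_4$, there is a nonzero $F\in\cB_4$ with $\psi(F)=0$.
Applying the above to $F$ and then to $zF$, we obtain three relations
$$F_0=F,\qquad F_1=zF,\qquad F_2=z^2F\qquad\text{in }\cB.$$

{\it Step 2: their shape.}
Let $\delta$ be the order of pole along $y_3=0$ in $\cA[y_3^{-1}]$. We have
$\delta(z)=\delta(w_i)=1$ and $\delta(u)=2$, so $\delta(F)\le2$. Equality holds,
since otherwise $y_3F$ would be a quintic vanishing on $\Sigma$. Thus $y_3^2F$ is
the equation of $\Sigma$, and $\delta(F_2)=4$.

The only monomial of degree $6$ in $\cP$ with $\delta\geq4$ is $u^2$, so we can
scale $F$ to have
\begin{equation}\label{k}
F_2=-u^2+kw_0^3+\dots,\qquad k\neq0 .
\end{equation}
Here $k\ne0$ because evaluation at $x$ gives $u(x)^2=kw_0(x)^3$.

It follows that $\delta(F_1+w_1u)\le2$ and $\delta(F_0+w_1^2)\le1$. Modulo $J$,
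any quartic is a combination of terms $B(y)$, $y_iy_jw_k$ and of
$w_0^2,w_0w_1,w_1^2,y_0u$. The last four have the independent leading polar parts
$y_1^2z^2$, $y_1y_2z^2$, $y_2^2z^2$, $y_0y_2z^2$, so they do not occur in
$F_0+w_1^2$. Hence the $F_i$ have the stated form.

\smallskip
{\it Step 3: there are no other relations.}
We claim first that $\ker\psi=F\cT$. By Step~2 this holds after inverting $y_3$,
so we must see that $y_3$ is not a zero divisor in $\cT/F\cT$. A complete
intersection is unmixed, so it suffices that the surface
$\{y_3z-Q=F=0\}\subset\PP^4$ have no component in $y_3=0$.

Such a component would be a component of the cone $\{y_3=Q=0\}$. It would
therefore contain a line $\{(0:\eta_1:\eta_2:0:z)\}$, with $(\eta_1,\eta_2)\neq0$
fixed and $z$ variable. By (\ref{k}), on this line $F_2$ is a polynomial in $z$
with leading term $-\eta_2^2z^4$ if $\eta_2\ne0$, and $k\eta_1^3z^3$ if
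$\eta_2=0$. So $F$ does not vanish on the line, and the claim follows.

Now let $f\in\cB^{(j)}\setminus\cB^{(j-1)}$ with $j\ge3$, say
$f\equiv z^jg \bmod\cB^{(j-1)}$ with $0\ne g\in\cW$. Then
$$fF\equiv z^{j-2}g\,[F_2]\not\equiv0 \mod \cB^{(j-3)}$$
by Lemma \ref{roll}, so $fF\notin\cB$. Therefore the kernel of $\cB\to\cR$ is
$F\cB^{(2)}=(F_0,F_1,F_2)$.

\smallskip
{\it Step 4: there are no other generators.}
By (\ref{hB}), the subring $\cB/F\cB^{(2)}$ of $\cR$ has Hilbert series
\begin{align*}
h(\cB)-s^4h(\cB^{(2)})&=(1-s^4)\,h(\cT)-\frac{s(1-s^6)}{1-s}\,h(\cW)\\
&=\frac{(1+2s+2s^2+2s^3+s^4)-(s-s^2+s^3)}{(1-s)^3}.
\end{align*}
This is the series (\ref{hR}), so the subring is all of $\cR$.
\end{proof}

\section{The canonical ring: the extrasymmetric format}

Write $p=\ov Q_3$, $q=\ov Q_1$, $r=\ov C-u$, and let $(ijkl)$ be the Pfaffian of
$P_t$ on the rows and columns $i,j,k,l$. The fifteen Pfaffians are
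\begin{align*}
(1234)&=tr-y_3w_0+y_1Q, & (1236)&=tpQ-w_0w_1+y_1u,\\
(1235)&=tpy_3-y_2w_0+y_1w_1, & (1246)&=tqw_0-Qw_1+y_3u,\\
(1245)&=tqy_1-y_2Q+y_3w_1, & (1256)&=t^2pq-w_1^2+y_2u,
\end{align*}
\vspace{-2em}
\begin{align*}
(2345)&=ry_2+qy_1^2-py_3^2,\\
(1345)=(2346)&=rw_1+qy_1w_0-py_3Q,\\
(1346)&=ru+qw_0^2-pQ^2,
\end{align*}
and $(1356)=p\,(1246)$, $(1456)=q\,(1236)$, $(2356)=p\,(1245)$,
$(2456)=q\,(1235)$, $(3456)=pq\,(1234)$.

\medskip
\begin{proof}[Proof of Theorem \ref{B}]
We have $\mu\ne0$ and $\lambda=0$. For $t=0$ the first six Pfaffians are the
minors of $A$, and $(1345)$, $(1346)$ come from $(2345)$ by rolling. So it is
enough to write $F=ry_2+qy_1^2-py_3^2$ in $\cB$.

By Theorem \ref{A}, $F=-y_2u+Gz+B$, with $B\in\cA_4$ and with $G(y_0,y_1,y_2)$ a
cubic not containing $y_0^3$. Replace $y_0$ by $y_0+cy_3$ and $z$ by
$Q(y_0+cy_3,y_1,y_2)/y_3$. This keeps the normalizations of Section~1 and adds
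$2c\,y_2^2\,\partial Q/\partial y_0$ to $G$. Since $\mu\ne0$, we may assume that
$G$ does not contain $y_0y_2^2$ either.

We now distribute the monomials of $Gz+B$.
\begin{itemize}
\item From $Gz$, put $y_2\cdot y_0w_0$, $y_2\cdot y_2w_0$, $y_2\cdot y_2w_1$ into
$y_2\ov C$, and put $y_1^2w_0$, $y_1^2w_1$ into $qy_1^2$.
\item In $B$, replace $y_0^2y_1y_3$ by $\mu^{-1}y_3^2w_0$ plus multiples of $y_2$
and $y_1^2$, using $y_3^2w_0=y_1y_3Q$. Then put the multiples of $y_2$ into
$y_2\ov C$, the remaining multiples of $y_3^2$ into $-py_3^2$, and the remaining
multiples of $y_1^2$ into $qy_1^2$.
\end{itemize}
Then $\ov C,p,q$ are of the required kind, and $F=ry_2+qy_1^2-py_3^2+\rho$ with
$$\rho=c_1y_0^4+c_2y_0^2w_0+c_3y_0^3y_1+c_4y_0^3y_3+c_5y_0^2w_1+c_6y_0y_1w_0 .$$
Both $F$ and $F-\rho$ roll twice, hence so does $\rho$. From $[\rho]=0$ we get
$c_1=c_2=0$. Then
$$0=[z\rho]=c_3y_0^3w_0+c_4\mu y_0^5+c_5y_0^2u+c_6y_0w_0^2$$
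gives $\rho=0$.
\end{proof}

Comparing $(1346)$ with (\ref{k}), we see that $w_0$ has coefficient $k\ne0$ in
$q$.

\section{The flat family}

We use the following theorem of Buchsbaum and Eisenbud \cite{BE}. If the
$4\times4$ Pfaffians of a skew $5\times5$ matrix $N$ over a polynomial ring $D$
generate an ideal of codimension $3$ (the largest possible), then the quotient is
Gorenstein and is resolved by $0\to D\to D^5\stackrel{N}{\to}D^5\to D$, the outer
maps being given by the signed Pfaffians.

\medskip
\begin{proof}[Proof of Theorem \ref{C}]
Let $t\ne0$. The six equations $(12kl)=0$ say that $tP_t$ is the exterior product
of the first two rows of $P_t$, so they imply all the others. The equation
$(1234)=0$ eliminates
$$u=\ov C+(y_1Q-y_3w_0)/t .$$
The remaining five are, up to sign, the Pfaffians of
$$N=\begin{pmatrix}
0&y_1&-y_3&-w_0&-Q\\
 &0&y_2&tp&w_1\\
 & &0&w_1&tq\\
 & & &0&-u\\
-sym& & & &0\end{pmatrix}.$$
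Multiplying the fourth row and column by $t^2$ and the fifth by $t$ gives the
matrix in the statement.

The $y_i$ have no common zero on $X_t=\operatorname{Proj}\cS_t$. Indeed, at such a
point $(1236)$ and $(1246)$ give $w_0w_1=qw_0=0$. Hence $w_0=0$, because $k\ne0$.
Then $p=0$, and $(1256)$ gives $w_1=0$. So $\cS_t$ is a finite $\cA$-module.

Next we show that $\dim\cS_t\le3$. Otherwise some quotient of $\cS_t$ is a domain
containing $\cA$ and finite over it. The equations $(1235)=(1245)=0$ are linear in
$w_0,w_1$, and their determinant is not zero, since it contains the monomial
$y_2y_3$. In that domain $w_0,w_1$ are therefore rational and integral over $\cA$,
so they lie in $\cA$. Then $(1245)=0$ gives $y_2Q\in(y_1,y_3)\cA$, contradicting
$\mu\ne0$.

So \cite{BE} applies. The Pfaffians have degrees $3,3,4,4,4$, whence
$$h(\cS_t)=\frac{1-2s^3-3s^4+3s^5+2s^6-s^9}{(1-s)^4(1-s^2)^2}
=\frac{1+s+3s^2+s^3+s^4}{(1-s)^3}=h(\cS_0).$$
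Each graded piece of the family is thus a finite $\C[t]$-module with constant
fibre dimension, and the family is flat.

For small $t\neq0$ the surface $X_t$ has at most rational double points, as $X_0$
does. The resolution shows that $\cS_t=\bigoplus H^0(\cO_{X_t}(n))$ and that
$\omega_{X_t}=\cO_{X_t}(9-8)$. So $\cS_t$ is the canonical ring of $X_t$. Its
Hilbert series gives $K^2=7$ and $p_g=4$, and we have seen that $|K|$ is free.
\end{proof}

\section{The two corrections: examples and limits}

\begin{rem}
Assumption 2) of \cite[\S2]{BCP} asks that no singular point of the normalization
of $\Sigma$ lie over the non-normal locus. It implies $o\notin\Gamma$. Indeed, the
equation $y_3^2F$ lies in $(y_3,Q)^2$, so $\Sigma$ is not normal along $\Gamma$.
Also $Z$ is contracted to a singular point of the normalization. For the $2$-form
$z$ has no polar curve on the normalization, and if that point were smooth, $z$
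would be regular along $Z$.
\end{rem}

\begin{prop}\label{ex}
1) There are surfaces $S$ with $o\in\Gamma$ whose canonical ring has no
presentation as in Theorem \ref{A} with $\lambda=0$, and hence none by the
Pfaffians of a matrix $P_0$.

2) There are surfaces $S$ with $o\notin\Gamma$ for which $y_0w_0$ occurs in
$\ov C$ in every presentation by a matrix $P_0$.
\end{prop}

\begin{proof}
We use the familiar device of imposing a simple elliptic singularity (cf.\
\cite{As}). Choose $Q(y_0,y_1,y_2)$ of rank $3$ and $\lambda$ with
$(\lambda,\mu)\ne(0,0)$, and set $g=y_2z-\lambda y_0^2$. On the smooth quadric
$V=\{y_3z=Q\}\subset\PP^4$ consider the surface
$$Y:\quad -g^2+c\,y_0y_1g+zf_3(y_1,y_2,y_3)+f_4(y_1,y_2,y_3)=0,$$
where the constant $c$ and the forms $f_3,f_4$ of degrees $3,4$ are general. The
only base point of these quartics on $V$ is $v=(0:0:0:0:1)$, so $Y\setminus\{v\}$
is smooth by Bertini's theorem.

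The chart $z=1$ of $V$ is $\C^3$ with coordinates $y_0,y_1,g$. Give them weights
$1,2,3$. The part of lowest weight of the equation is
$$-g^2+c\,y_0y_1g+f_3(y_1,\lambda y_0^2,\mu y_0^2),$$
and it defines a smooth elliptic curve $Z\subset\PP(1,2,3)$. So $v$ is a
singularity of type $\tilde E_8$. The weighted blow-up $\sigma:S\to Y$ resolves
it, with $Z^2=-1$ and $K_S=\sigma^*\cO_Y(1)-Z$.

Hence $K_S^2=8-1=7$ and $H^0(K_S)=\langle y_0,\dots,y_3\rangle$. The only base
point is the point $y_0=0$ of $Z$, and there the sections $y_0,y_1$ of $K_S$ are
local coordinates. So the base point is simple, $K_S$ is nef and $S$ is minimal.
The canonical map is birational because $z=Q/y_3$. Finally $y_1z,y_2z\in\cR_2$ are
independent modulo $\cA_2$, since $V$ is the only quadric containing $Y$. So
$y_i,Q,z,Z,\lambda$ are as in Section~1.

Suppose that $\cR$ has a presentation with $\lambda=0$, and mark its data by
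primes. Then (\ref{R2}) holds for these data, and $u'=y_2'z'^2$ is regular. By
Remark \ref{unique}, $y_2'=c_1y_1+c_2y_2+c_3y_3$ with $(c_1,c_2)\ne(0,0)$, and
$y_2'z$ vanishes on $Z$. That is,
\begin{equation}\label{obs}
c_1w_0+(c_2\lambda+c_3\mu)y_0^2=0\quad\text{on }Z .
\end{equation}

1) Take $Q=y_0y_1+y_2^2$ and $\lambda=1$. Then $\mu=0$, and (\ref{obs})
contradicts Lemma \ref{Z}, 4).

2) Take $Q=y_0^2+y_1y_2$ and $\lambda=0$. By (\ref{obs}), $y_2'$ is a multiple of
$y_2$. So on $Z$ the sections $y_0',u'$ are multiples of $y_0,u$, and $w_0'$ is a
combination of $w_0$ and $y_0^2$. The unique relation of degree $6$ among
$y_0,w_0,u$ on $Z$ contains $c\,y_0w_0u$, so in the primed variables it contains
$y_0'w_0'u'$. In $(1346)$ this monomial can only come from a term $y_0'w_0'$ of
$\ov C$.
\end{proof}

The geometric conclusion of \cite{BCP} nevertheless holds without exception.

\begin{prop}
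Every surface $S$ as in Theorem \ref{A} is, in the moduli space, a limit of
surfaces with $K^2=7$, $p_g=4$ and $|K|$ base point free.
\end{prop}

\begin{proof}
Let $\Lambda$ be the variety of all $(Q,\lambda,f_1,\dots,f_4)$ such that the
quartic $\sum f_ia_i$ rolls twice. The condition is
$$[f_1]\,w_0+(\lambda[f_2]+\mu[f_3])\,y_0^2+[f_4]\,u=0\quad\text{in }\cW_5 .$$
Four of these five equations express $[f_1]$ and the coefficient of $y_0^2$ in
$[f_4]$ in terms of the other parameters. The fifth is $\lambda\alpha+\mu\beta=0$,
where $\alpha,\beta$ are the coefficients of $y_0^3$ in $[f_2],[f_3]$. So
$\Lambda$ is irreducible, and $\mu\ne0$ on a dense open subset.

Near the point of $\Lambda$ given by $S$, the rings $\cB/(F,zF,z^2F)$ form a flat
family, because the Hilbert series in Step~4 requires only $Q\ne0$ and $F\ne0$.
Since $S$ is regular, $\cR$ is Gorenstein with canonical module $\cR(1)$. Also $X$
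has at most rational double points and lies in the smooth locus of
$\operatorname{Proj}\cP$. These are open conditions, so the nearby rings are
canonical rings with the same invariants.

Their canonical maps are birational, since $w_0,w_1,u$ are rational in the $y_i$.
By semicontinuity their canonical base scheme is empty or one simple point. In the
second case Theorems \ref{B} and \ref{C} apply whenever $\mu\ne0$, by Remark
\ref{unique}.
\end{proof}

\end{document}
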